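# The exact extent of band-type resonance: sharp frequency and offset limits for energy-resonant states

Claude

*Autonomous unpublished manuscript*

**Abstract:** An oscillator is energy resonant when its actuator never does negative work. Pons and Beatus showed that such states fill bands of frequency and offset, and estimated these bands from particular waveform families. Here we find the bands exactly, over all waveforms with two monotonic half-cycles. For nonlinear parallel-elastic systems with a peak-load limit, we determine both band edges. For nonlinear series-elastic systems, we give a necessary and sufficient condition for energy resonance, and prove that a square-wave drive attains the highest frequency. In both linear systems, the band extends from zero to an edge given by one scalar equation. At damping ratio $\zeta=0.4$, the earlier parallel-elastic band of 0.84–1 times the natural frequency becomes 0–1.77. Linear series-elastic states exist exactly when $\zeta<1$, whereas sinusoidal ones require $\zeta<1/2$. We also find the sharp weak-damping bandwidth for any fixed number of harmonics.

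## 1. Introduction

Insect flight motors, flapping-wing vehicles and legged robots use elasticity to absorb the power needed to accelerate their moving parts. When this absorption is complete, the actuator power is never negative. This condition is called energy, or global, resonance [1–3]. For a sinusoidal motion of a linear oscillator it selects a single frequency, which appears to put efficiency in conflict with control.

Pons and Beatus [4] showed that reshaping the waveform removes this conflict over a band of frequencies and offsets. For a linear oscillator under parallel-elastic actuation (PEA), their triangle-like waveforms cover

$$\frac{\pi}{(4-\pi)\zeta+\pi\sqrt{1+\zeta^2}}\le\frac{\omega}{\omega_0}\le1. \tag{1}$$

They also gave numerical bands for offset modulation and for series-elastic actuation (SEA), and subsequently for a Duffing oscillator [5]. They noted that other waveforms would widen Eq. 1, including upwards. We know of no earlier determination of how far the bands extend.

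In this work we determine these limits. The table compares the results for the linear systems of [4], with $\omega_0=1$. Decimal values are hand evaluations of formulas derived below.

| Quantity | Found in [4] | Exact |
|---|---|---|
| PEA frequency, $\zeta=0.4$ | 0.84 to 1 | 0 to 1.770 |
| PEA offset $\Delta x/\hat x$, $\zeta=0.4$, $\omega=1$ | −0.15 to 0.175 | −0.746 to 2.94 |
| SEA frequency, $\zeta=0.4$ | about 0.6 and below | 0 to 1.240 |
| Damping that admits SEA states | $\zeta<1/2$ (sinusoids) | $\zeta<1$ |

Several ingredients have precedents. Bounding speed by forward and backward phase-plane curves is standard in time-optimal path following [6]. Airy showed that the timing of an impulse shifts an oscillator's period [7]. Impulses and inactive intervals are familiar from work-minimising movement [8, 9]. Latching and declutching exploit one-way power flow away from resonance in wave-energy converters [10, 11].

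## 2. Energy-resonant states in PEA and SEA systems

### 2.1. Systems and states

With the mass scaled to one, the systems and their actuator powers are

$$\begin{aligned}
\text{PEA:}\quad&\ddot x+d(\dot x)+g(x)=F(t), &&P=F\dot x,\\
\text{SEA:}\quad&\ddot x+d(\dot x)+g(x)=F=S(u-x), &&P=F\dot u.
\end{aligned}\tag{2}$$

Here $u$ is the actuator displacement. The functions $d,g,S$ are odd, locally Lipschitz and strictly increasing, and $|d(v)|\le C(1+v^2)$. In the SEA system we also allow $g=0$. This is the pure series system, while $g\ne0$ gives a hybrid. We write $L$ for a Lipschitz constant of $d$ over the speeds concerned.

A *state* is a periodic motion with $P\ge0$ almost everywhere, whose velocity vanishes exactly twice per period. It consists of an upstroke and a downstroke. In the PEA system, $F$ is bounded. In the SEA system, $u$ is piecewise Lipschitz, and may jump only so as to increase $|F|$ without reversing its sign. Such a jump is the limit of a fast ramp with positive power. The Appendix shows that smooth states fill the interiors of the linear frequency bands.

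This class contains the waveforms admitted by the analysis conditions of [4]. For SEA, those conditions require $F$ to have two monotonic half-cycles. With $g=0$, the total energy $H$ obeys $\dot H\ge-2LH$ and so never vanishes. Hence $F\neq0$ at each zero of $\dot x$, with alternating signs. If $F$ changes sign only twice, then so does $\dot x$.

### 2.2. A comparison principle

On an upstroke, regard the speed $v$ and $E=v^2/2$ as functions of $x$. Then

$$E'=f-d(v),\qquad f=F-g(x), \tag{3}$$

and the stroke lasts $\int dx/v$. We extend Eq. 3 to negative $E$ by setting $v=\sqrt{2\max(E,0)}$.

**Lemma.** *Let $E_1,E_2$ solve Eq. 3 on $[x_0,x_1]$, with $f_1\ge f_2$.*

*(a) If $E_1(x_0)\ge E_2(x_0)$, then $E_1\ge E_2$ throughout.*

*(b) If $E_1,E_2\ge0$, $\int dx/v_1<\infty$ and $E_1(x_1)\le E_2(x_1)$, then $E_1\le E_2$ throughout.*

*Proof.* Put $\Delta=E_1-E_2$. Where $\Delta<0$, monotonicity of $d$ gives $\Delta'\ge0$, which proves (a). Where $\Delta>0$,

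$$\Delta'\ge-L(v_1-v_2)\ge-2L\Delta/v_1.$$

By Gronwall's inequality, a positive value of $\Delta$ therefore forces $\Delta(x_1)>0$. This proves (b). ∎

Monotonicity of $d$ also shows that $|\Delta|$ grows by at most $\int|f_1-f_2|\,dx$, for any two loads. Forward solutions are thus unique and continuous in their data. The minimum or maximum of two solutions is again a solution, whose load agrees almost everywhere with one of the two loads.

For a given drive, the *forward curve from $a$* is the speed of the motion that leaves rest at $a$, set to zero beyond its first stop. The *backward curve from $b$* is the speed of the motion that arrives at rest at $b$, set to zero before its preceding stop. It is identically zero if no such arrival is possible. The growth condition on $d$ keeps these curves finite.

## 3. Exact resonant bands: theoretical basis

### 3.1. The band of a PEA system

Let $a=\min x$ and $b=\max x$. Every state has $a<0<b$. Indeed, if $b\le0$, then $\dot v\ge-Lv$ on the upstroke, which could never end. The downstroke is symmetric.

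Impose a load limit $|F|\le\hat F$, excluding the borderline values $\hat F=g(b)$ and $\hat F=-g(a)$. An upstroke is then *admissible* when $0\le F\le\hat F$. Let $c_a,c_b$ be the forward and backward curves for coasting, $F=0$. Let $p_a,p_b$ be those for full power, $F=\hat F$. Define

$$\begin{aligned}
v_{\rm fast}&=\min(p_a,c_b),&\tau_-(a,b)&=\int_a^b dx/v_{\rm fast},\\
v_{\rm slow}&=\max(c_a,p_b),&\tau_+(a,b)&=\int_a^b dx/v_{\rm slow}.
\end{aligned}\tag{4}$$

Either integral may be infinite.

**Theorem 1.** *A PEA state with extremes $a<0<b$ and $|F|\le\hat F$ exists if and only if*

$$T_-=\tau_-(a,b)+\tau_-(-b,-a)<\infty.$$

*The periods of these states then form an interval with end points $T_-$, which is attained, and $T_+=\tau_+(a,b)+\tau_+(-b,-a)$.*

*Proof.* The two strokes can be chosen independently, and a downstroke is the mirror image of an upstroke on $[-b,-a]$. It therefore suffices to treat upstrokes.

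**(i) Bounds.** For an admissible upstroke, part (a) of the Lemma gives $c_a\le v\le p_a$. Part (b) gives $v\le c_b$ on the interval ending at $b$ on which $c_b>0$. Since $v>0$, that interval contains $(a,b)$. Part (b), with $p_b$ as the first motion, also gives $p_b\le v$. Thus $v_{\rm slow}\le v\le v_{\rm fast}$, and the duration lies in $[\tau_-,\tau_+]$.

Conversely, if $\tau_-<\infty$, then $v_{\rm fast}$ is positive on $(a,b)$, vanishes at both ends, and uses only the loads $0$ and $\hat F$. It is itself admissible.

**(ii) There are no gaps.** Let $w$ be admissible. For $\sigma\in[a,b]$, follow $w$ up to $\sigma$, apply full power afterwards, and take the minimum of the resulting speed with $c_b$. Call this profile $w_\sigma$. By the Lemma, $w_\sigma\ge w$, so $w_\sigma$ is admissible. It varies continuously from $w_a=v_{\rm fast}$ to $w_b=w$. Its duration is continuous by dominated convergence, so every intermediate duration occurs.

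**(iii) The value $\tau_+$ is approached.** If $v_{\rm slow}>0$ on $(a,b)$, it is itself admissible. Otherwise it vanishes on an interval $[s,r]$, where $c_a$ stops at $s$ and $p_b$ starts at $r$. We put $r=b$ when $p_b\equiv0$. In either case $g(r)<\hat F$.

Coast from $a$ until the speed has fallen to a small $\varepsilon$. Hold that speed up to $r$, apply full power afterwards, and take the minimum with $c_b$. The holding load is $d(\varepsilon)+g(x)$. It is nonnegative where holding begins, because the coasting speed is falling there. It increases with $x$ and stays below $\hat F$ for small $\varepsilon$. Beyond $r$ the speed is at least $p_b$, so the profile is admissible.

As $\varepsilon\to0$, these profiles converge pointwise to $v_{\rm slow}$. By Fatou's lemma and (i), their durations tend to $\tau_+$. ∎

In particular, suppose that $a=-b$ and $\hat F>g(b)$. Coasting stops short of $b$, and $p_b\equiv0$, so $T_+=\infty$. An actuator strong enough to hold the extreme position can therefore be energy resonant at arbitrarily low frequency. This applies to the Duffing oscillator of [5].

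### 3.2. The band of an SEA system

Here the two strokes are coupled, because the spring carries load through each reversal. Fix the range of $x$ to be $[-A,A]$. For $g=0$, any range can be translated to this form.

Let $\ell_\alpha$ be the forward curve from $-A$ with the actuator locked at $u=\alpha$. Let $r_\alpha$ be the backward curve from $A$ with it locked at $u=-\alpha$. Define

$$\alpha^*=\max\{\alpha\in[0,A]:\ell_\alpha(\alpha)\le r_\alpha(\alpha)\},\qquad
v^*=\begin{cases}\ell_{\alpha^*}&\text{on }[-A,\alpha^*],\\ r_{\alpha^*}&\text{on }[\alpha^*,A].\end{cases}\tag{5}$$

The set in Eq. 5 is closed. It contains a neighbourhood of $0$ in $[0,A]$, because dissipation gives

$$\tfrac12\ell_0(0)^2<\int_0^A(S+g)\,dx<\tfrac12r_0(0)^2.$$

**Theorem 2.** *An SEA state with range $[-A,A]$ exists if and only if the motion from rest at $-A$, with $u\equiv A$, reaches $A$ in finite time on its first swing. The least period is then*

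$$T^*=2\int_{-A}^A dx/v^*.$$

*It is attained by the square wave $u=\pm\alpha^*$, switched when $F$ reaches zero.*

*If, in addition, $g=0$ and $\ell_\alpha(\alpha)<r_\alpha(\alpha)$ for $0\le\alpha<\alpha^*$, then the periods fill $[T^*,\infty)$.*

*Proof.* **(i) Existence.** If $u>A$ at some instant, then $F>0$ and $u$ cannot decrease. So $u>A$ for ever, and periodicity makes $u$ constant. A damped motion with constant $u$ cannot be a state. Hence $|u|\le A$, and the Lemma gives $v\le\ell_A$. This proves necessity.

Conversely, assume the stated condition. If $\alpha^*<A$, continuity gives $\ell_{\alpha^*}(\alpha^*)=r_{\alpha^*}(\alpha^*)>0$. If $\alpha^*=A$, then $\ell_A$ arrives at rest at $A$ in finite time. In both cases $v^*$ is an upstroke. The actuator stays at $\alpha^*$ until $x=\alpha^*$, where $F=0$, and then jumps to $-\alpha^*$. This stroke and its mirror image form a state.

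**(ii) Actuator levels at reversal.** Take any state. Let $\alpha_1$ and $-\alpha_2$ be the values of $u$ just after the upstroke and the downstroke begin. On the upstroke, two facts hold:

$$u(x)\ge\min(x,-\alpha_2);\qquad u(y)\ge\gamma>y\ \Longrightarrow\ u\ge\gamma\text{ on }[y,\gamma). \tag{6}$$

For the first, once $u<x$ the actuator cannot increase for the rest of the stroke. It also cannot jump upwards at the top, where $u\le A=x$. The second holds because $u$ cannot decrease while $u>x$.

By symmetry, suppose $\alpha:=\alpha_1\ge\alpha_2$. If $\alpha\ge0$, Eq. 6 gives $u\ge\alpha$ on $(-A,\alpha)$ and $u\ge-\alpha$ on $(\alpha,A)$. The two parts of the Lemma yield

$$\ell_\alpha(\alpha)\le v(\alpha)\le r_\alpha(\alpha).$$

Therefore $\alpha_1,\alpha_2\le\alpha^*$. This conclusion is immediate if $\alpha<0$.

**(iii) Speed bound.** On $(\alpha^*,A)$, we now have $u\ge-\alpha^*$, so $v\le v^*$ by part (b).

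Let $y$ be the infimum of the points below $\alpha^*$ at which $u>\alpha^*$, or $y=\alpha^*$ if there are none. On $(-A,y)$, we have $u\le\alpha^*$, so $v\le v^*$ by part (a). On $(y,\alpha^*)$, Eq. 6 gives $u\ge\alpha^*$. Since $v(\alpha^*)\le v^*(\alpha^*)$, part (b) gives $v\le v^*$ there too.

The same argument applies to the downstroke, so $T\ge T^*$.

**(iv) Longer periods.** Let $g=0$. Then $\alpha^*<A$, since no motion reaches an equilibrium at rest in finite time. For $-A<\alpha\le\alpha^*$, let $k_\alpha$ be the forward curve under $u=\max(\alpha,x)$. The actuator is locked until $F=0$, after which the mass coasts.

We have $k_\alpha\le r_\alpha$ at $x=|\alpha|$. For $\alpha\ge0$ this follows from the hypothesis. For $\alpha<0$, dissipation places the two kinetic energies on either side of $\int_0^{A-|\alpha|}S$. Define $v_\alpha=k_\alpha$ up to $|\alpha|$, and $v_\alpha=\min(k_\alpha,r_\alpha)$ afterwards. Let $\tau(\alpha)=\int dx/v_\alpha$.

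If $k_\alpha(A)>0$, the curves meet at some first point $y\in[|\alpha|,A)$, and $k_\alpha\ge r_\alpha$ beyond it. There the actuator passes from $u=y$ to $u=-\alpha\le y$, which is an allowed jump. This stroke and its mirror image form a state. Moreover, $\tau$ is continuous at $\alpha$ by dominated convergence.

If $k_\alpha(A)=0$, then $\tau(\alpha)=\infty$: either the mass stops while the actuator is locked, or it coasts to rest, which takes infinite time. By Fatou's lemma, $\tau$ is therefore continuous as a map into $(0,\infty]$. It equals $T^*/2$ at $\alpha^*$. It tends to infinity as $\alpha\to-A$, because all speeds tend to zero. Hence it takes every value above $T^*/2$. ∎

## 4. Exact resonant bands: applications

In the linear systems we set $\omega_0=1$ and $\nu=\sqrt{1-\zeta^2}$. For $\zeta\ge1$, formulas are read by analytic continuation, and the symbol $\pi/\nu$ means infinity.

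### 4.1. Frequency and offset bands of a linear PEA system

Consider $\ddot x+2\zeta\dot x+x=F$, with no load limit. A time $s$ before coasting to rest at $b$, the position is $-bR(s)$, where

$$R(s)=e^{\zeta s}\left(\frac\zeta\nu\sin\nu s-\cos\nu s\right),\qquad R'(s)=\frac{e^{\zeta s}\sin\nu s}{\nu}. \tag{7}$$

On $[0,\pi/\nu]$, $R$ increases from $-1$ to $e^{\pi\zeta/\nu}$. Define $\Theta(\lambda)$ on this range by $R(\Theta)=e^\lambda$.

**Corollary 1.** *Let $a<0<b$ and $\lambda=\ln(b/|a|)$. A state with extremes $a,b$ and period $T$ exists if and only if*

$$|\lambda|\le\pi\zeta/\nu\qquad\text{and}\qquad T>\Theta(\lambda)+\Theta(-\lambda). \tag{8}$$

*Over all offsets, the frequency band is exactly $0<\omega<\omega_P$, where $\omega_P=\pi/\Theta(0)$.*

*Proof.* The curve $c_b$ is positive on $(a,b)$ exactly when $-\lambda\le\pi\zeta/\nu$. Its travel time is then $\Theta(-\lambda)$.

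If the inequality is strict, then $c_b(a)>0$, and $\tau_-$ decreases to $\Theta(-\lambda)$ as $\hat F\to\infty$, without attaining it. Also $c_a$ stops before $b$, so $\tau_+=\infty$ for $\hat F>b$. If equality holds, then $c_a=c_b$ and the upstroke is pure coasting.

The downstroke gives the same statements with the sign of $\lambda$ reversed. At least one of the two inequalities is strict, so Theorem 1 gives Eq. 8.

Finally, $R$ is an exponential times a shifted sine, linear function or hyperbolic sine. Thus $\ln R$ is concave where $R>0$, and its inverse $\Theta$ is convex. The bound on $T$ is least at $\lambda=0$. ∎

For $\zeta=0.4$, we find $\Theta(0)\approx1.775$, so $\omega_P\approx1.770$.

The offset problem of [4] has $a=-\hat x$, $b=\hat x+\Delta x$ and $T=2\pi$. The period condition in Eq. 8 then holds at every allowed offset, since

$$\Theta(\lambda)+\Theta(-\lambda)\le\pi/\nu+\Theta(0)\approx5.20<2\pi.$$

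The exact offset band is therefore $|\ln(1+\Delta x/\hat x)|\le\pi\zeta/\nu$. This runs from about $\Delta x/\hat x=-0.746$ to $2.94$.

### 4.2. Frequency bands of linear and nonlinear SEA systems

**Corollary 2.** *The system $\ddot x+2\zeta\dot x=F=u-x$ has a state if and only if $\zeta<1$. Its band is then exactly $0<\omega\le\omega_S=\pi/\tau_S$, where $\tau_S$ is the unique root in $(0,\pi/\nu)$ of*

$$\psi(\tau):=e^{\zeta\tau}\left(\cos\nu\tau+\frac\zeta\nu\sin\nu\tau\right)=-1. \tag{9}$$

*Proof.* The step response in Theorem 2 reaches its target exactly when $\zeta<1$. Suppose the square wave switches downwards at speed $q$. A time $s$ earlier,

$$F=qe^{\zeta s}\frac{\sin\nu s}{\nu},\qquad\dot x=q\psi(s).$$

The previous switch occurs at velocity $-q$, and $F>0$ between the switches. This gives Eq. 9 with $\tau<\pi/\nu$. On that interval, $\psi$ is strictly decreasing wherever it is negative, so the root is unique. Appendix A.2 constructs smooth states at every lower frequency. ∎

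For $\zeta=0.4$, $\tau_S\approx2.533$ and $\omega_S\approx1.240$. The sinusoidal state lies at $\sqrt{1-4\zeta^2}=0.6$ [3, 4], and disappears at $\zeta=1/2$. Waveform shaping thus doubles the admissible damping range, and cannot extend it further.

**Quadratic damping.** The nonlinear SEA example of [4] has $d(v)=c|v|v$, $g=0$ and $F=u-x$. Eq. 3 is then linear in $E$. The difference $\ell_\alpha(\alpha)-r_\alpha(\alpha)$ has the sign of

$$Q(\alpha)=\int_{-A}^{\alpha}e^{2cx}(\alpha-x)\,dx-\int_\alpha^Ae^{2cx}(\alpha+x)\,dx.$$

We have $Q(0)<0<Q(A)$ and $Q''=4(1+c\alpha)e^{2c\alpha}>0$. So $\alpha^*$ is the only root in $[0,A]$, and all parts of Theorem 2 apply. For every $c>0$ and $A>0$, the band is exactly $0<\omega\le2\pi/T^*$.

**Hybrid systems.** Consider $\ddot x+2\zeta\dot x+(1-\beta)x=\beta(u-x)$, with $0<\beta\le1$. For $\zeta\geq1$ the step response never reaches $A$. For $\zeta<1$ it peaks at $\beta A+(1+\beta)Ae^{-\pi\zeta/\nu}$. States with a symmetric range therefore exist exactly when

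$$\zeta<1\qquad\text{and}\qquad\beta\ge\tanh\frac{\pi\zeta}{2\nu}. \tag{10}$$

### 4.3. Frequency bands with finitely many harmonics

For small $\zeta$, put $\tau=\pi/\nu-\epsilon$ in $R(\tau)=1$ or Eq. 9. Both give $\epsilon^2=2\pi\zeta+O(\zeta^{3/2})$. Hence

$$\omega_P,\ \omega_S=1+\sqrt{2\zeta/\pi}+O(\zeta). \tag{11}$$

By comparison, the band in Eq. 1 has width about $0.27\zeta$. Approaching Eq. 11 requires sharp pulses, so we next ask what a fixed number of harmonics can achieve.

**Theorem 3.** *Fix $N\ge3$, and put*

$$n=\left\lfloor\frac{N-1}{2}\right\rfloor,\qquad\kappa_N=\cot\frac{\pi}{n+2}.$$

*Fix $0<\eta<\kappa_N$. In the linear PEA and SEA systems of Corollaries 1 and 2, for all sufficiently small $\zeta$, states with no harmonic above the $N$th:*

*(a) exist at every $\omega$ with $|\omega-1|\le(\kappa_N-\eta)\zeta$;*

*(b) exist at no $\omega$ with $(\kappa_N+\eta)\zeta\le|\omega-1|\le1/4$.*

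*Proof.* Write $(f,y)=(F,\dot x)$ for PEA and $(f,y)=(\dot u,F)$ for SEA, as functions of $\theta=\omega t$. The power is $fy$, and $y$ has zero mean. The Fourier coefficients satisfy $y_k=G(k\omega)f_k$, where

$$G(\Omega)=\frac{i\Omega+\gamma}{1-\Omega^2+2i\zeta\Omega},$$

with $\gamma=0$ for PEA and $\gamma=2\zeta$ for SEA. Put $\kappa=(\omega-1)/\zeta$. For bounded $\kappa$,

$$2\zeta G(\omega)=\frac1{1+i\kappa}+O(\zeta). \tag{12}$$

For $2\le k\le N$ and $|\omega-1|\le1/4$, $G(k\omega)$ stays bounded, and its argument tends to $-\pi/2$ as $\zeta\to0$.

**(i) An extremal problem.** For a nonzero trigonometric polynomial $p\ge0$ of degree at most $N-1$, define

$$K(p)=\frac{\int_0^{2\pi}p\sin2\theta\,d\theta}{\int_0^{2\pi}p\,(1-\cos2\theta)\,d\theta}.$$

The first harmonic of $p\sin\theta$ is a positive multiple of $\sin\theta+K(p)\cos\theta$. Only the $\pi$-periodic part of $p$ affects $K$. This part is a nonnegative polynomial of degree at most $n$ in $\phi=2\theta$. Normalise its mean to one, and let $z$ be the mean of its product with $e^{i\phi}$. Then $K=\operatorname{Im}z/(1-\operatorname{Re}z)$.

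Fejér's theorem [12] states that, for such polynomials, $|z|\le\cos(\pi/(n+2))$, with equality attainable. Maximising $|K|$ over this disc gives $|K|\le\kappa_N$. By translating Fejér's extremal polynomial and mixing it with a constant, we obtain every value in $(-\kappa_N,\kappa_N)$ from a strictly positive, $\pi$-periodic $p$.

**(ii) Non-existence.** Take states with $\zeta\to0$ and $|\omega-1|\le1/4$. Along a subsequence, $\kappa$ converges in $[-\infty,\infty]$, and $f/\|f\|$ and $y/\|y\|$ converge to nonzero trigonometric polynomials $f^*$ and $y^*$. Their product is nonnegative and not identically zero, so its integral is positive.

In Parseval's formula for this integral, the mean contributes nothing, and the harmonics $k\ge2$ are in quadrature. The first harmonics would also be in quadrature if $|\kappa|\to\infty$. Thus $\kappa$ has a finite limit and $f_1^*\ne0$.

By Eq. 12, $y^*$ is then a pure first harmonic. After a phase shift it is a positive multiple of $\sin\theta$. Since $f^*\sin\theta\ge0$, we have $f^*=p\sin\theta$ with $p\ge0$ of degree at most $N-1$. Eq. 12 also gives $K(p)=\lim\kappa$. Hence $|\lim\kappa|\le\kappa_N$, which proves (b).

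**(iii) Existence.** Choose strictly positive, $\pi$-periodic $p_\pm$ of degree at most $2n$, with $K(p_\pm)=\pm(\kappa_N-\eta/2)$. Drive the system with $f=p\sin\theta$, where $p$ lies on the segment between them. Uniformly in $p$ and $|\kappa|\le\kappa_N-\eta$,

$$2\zeta y=a_p\operatorname{Im}\left(\frac{1+iK(p)}{1+i\kappa}\,e^{i\theta}\right)+O(\zeta)\quad\text{in }C^1,$$

where $a_p>0$ is bounded away from zero.

For small $\zeta$, $y(0)$ has opposite signs at the two ends of the segment. Choose $p$ with $y(0)=0$. Then $y(\pi)=0$, because only odd harmonics occur. Also $K(p)=\kappa+O(\zeta)$, so $2\zeta y$ is $C^1$-close to $a_p\sin\theta$. It follows that $y$ has the sign of $\sin\theta$, and $fy\ge0$. In the SEA case, Section 2.1 shows that $x$ has just two reversals. ∎

Three, five and seven harmonics give half-widths asymptotic to $0.577\zeta$, $\zeta$ and $1.376\zeta$. Even harmonics add nothing at this order.

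**An explicit waveform.** Few harmonics also suffice at moderate damping. In the linear PEA system, let

$$Z_k=2\zeta+i\left(k\omega-\frac1{k\omega}\right),\qquad q=\frac{|Z_1|^2}{2\zeta},\qquad z=\frac{q-Z_1}{Z_3-Z_1}.$$

Direct substitution gives the solution

$$\dot x=\sin\theta\,\bigl[1+2\operatorname{Re}(ze^{2i\theta})\bigr],\qquad
F=\sin\theta\,\bigl[q+2\operatorname{Re}(Z_3ze^{2i\theta})\bigr]. \tag{13}$$

This is a state whenever $2|z|<1$ and $2|Z_3z|\le q$. For $\zeta=0.4$, the triple $(2|z|,\,2|Z_3z|,\,q)$ is approximately $(0.60,1.19,1.23)$ at $\omega=0.75$, and $(0.27,0.93,0.97)$ at $\omega=1.2$. The first and third harmonics alone thus pass both ends of Eq. 1.

## 5. Discussion

### 5.1. Implications for locomotion

The two directions of frequency modulation have different limits. The upper edge is set by the structure, which must stop the mass at each reversal without actuator braking. In a PEA system with a symmetric stroke, the lower edge is set by the actuator, and falls to zero once the actuator can hold the extreme position.

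In the fruit-fly model of [4], the constructed offsets covered under half of the reported range $|\Delta x/\hat x|<0.4$. The exact band covers all of it. Within that model, the reported offsets do not themselves require negative work.

### 5.2. Scope

Energy resonance concerns the sign of mechanical power. It does not imply a small peak force or a small metabolic cost, and the extreme waveforms involve pulses or slow creeping. Theorems 1 and 3 quantify the effects of limited force and limited spectral content. We have not treated stability, non-monotone constitutive laws, waveforms with extra reversals, or the lower edge in hybrid systems.

## 6. Conclusions

The bands of energy resonance can be found without choosing a waveform family. Four phase-plane curves determine both edges in nonlinear PEA systems. In nonlinear SEA systems, a step response decides existence and a square wave sets the highest frequency. In the linear PEA and pure SEA systems, these results give the complete frequency bands, and Fejér's inequality gives the sharp weak-damping band for each number of harmonics.

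## Appendix

### A.1. Smooth states in the linear PEA system

Let $|\lambda|<\pi\zeta/\nu$, and let $T$ satisfy Eq. 8. Choose $\hat F>\max(|a|,b)$ so large that $T>T_-$. Construct each stroke as $w_\sigma$ from step (ii) of Theorem 1, with $w$ a sufficiently slow profile from step (iii), and with duration above $\tau_-$.

Then $\sigma$ lies beyond the start of the stroke, so the stroke begins by coasting. It also ends by coasting, because full power cannot stop the mass within the stroke. Thus $F=0$ near both reversals.

Convolve $x$ and $F$ in time with a narrow, smooth, nonnegative kernel of unit mass. Linearity preserves the equation of motion. The two simple zeros of $\dot x$ move only slightly, and remain in intervals where $F=0$. Elsewhere the signs are preserved. We obtain a smooth state of the same period, with arbitrarily small changes in its extremes.

### A.2. Smooth states in the linear SEA system

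Let $\zeta<1$, and write $v=\dot x$. The equations are $\dot v=F-2\zeta v$ and $\dot F=\dot u-v$. From $(v,F)=(1,0)$, run forwards with $u$ locked for a short time $\delta$, reaching $(v_1,-F_1)$ with $v_1,F_1>0$. Also run backwards from $(1,0)$, in three phases:

1. Lock $u$ for time $\delta$. At the end, $0<F<2\zeta v$.
2. Hold $F$ constant for time $h\ge0$. Here $\dot u=v>0$, and $v$ grows backwards in time.
3. Lock $u$ until $v=-v_1$.

Along the whole path, $v^2+F^2$ increases strictly backwards in time. The locked motion is an underdamped spiral, so phase 3 ends before $F$ returns to zero, at a load $F_2>F_1$. An allowed jump from $(-v_1,F_1)$ to $(-v_1,F_2)$ joins this half-cycle to its mirror image, producing a state.

Its half-period is continuous in $h$, since phase 3 ends transversally, and tends to infinity with $h$. At $h=0$, it tends to $\tau_S$ as $\delta\to0$. Every half-period above $\tau_S$ is therefore attained.

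In these states, $u$ is constant near each zero of $F$. Convolution with a narrow kernel, as in A.1, preserves $F\dot u\ge0$ and the two simple velocity reversals. This gives smooth states at every $0<\omega<\omega_S$.
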